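\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ob}{\mathcal{O}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norme}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\title{LAMN property for partially observed diffusions:\\
the rates $n^{-1/2},\,n^{-1/4},\,n^{-1/8},\dots$}
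\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an elliptic diffusion $(X,Y)$ of arbitrary dimension. The component $X$ is observed at the times $i/n$, $0\le i\le n$, and $Y$ is hidden. The coordinates of the parameter are sorted by their depth, which is the number of quadratic variations one has to take, starting from $X$, before they appear. We prove the Local Asymptotic Mixed Normality (LAMN) property for the exact likelihood. A parameter of depth $k$ has the rate $n^{-2^{-k}}$, the information is given by an explicit recursion on $k$, and parameters of different depths are orthogonal. We also turn any locally uniformly consistent estimator into an efficient one. The system is assumed to be in a triangular form, which for a scalar parameter is the local form of a smooth elliptic system at a generic point. Stochastic volatility models with leverage correspond to depth two.
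\end{abstract}

\noindent{\sc Keywords:} Partially observed diffusions, stochastic volatility, LAMN property, efficient estimation, Malliavin calculus

\noindent{\sc AMS subject classification:} 62M05; 62F12; 60H07; 60J60

\section{Statement of the problem and main results}\label{S:main}
\subsection{Introduction}

\indent{\bf Model.} Let $Z=(X,Y)$ take its values in $\R^d\times\R^{d'}$ and solve
\begin{equation}\label{E:sde}
\dd Z_t=b(Z_t,\theta)\,\dd t+\sigma(Z_t,\theta)\,\dd B_t ,
\end{equation}
where $B$ is a Brownian motion of dimension $d+d'$. By a box we mean a product of intervals, bounded or not. The parameter belongs to an open box $\Theta$. The process starts in an open box $U$ and obeys \eqref{E:sde} up to the time $\tau$ at which it leaves $U$ or explodes. Usually $U$ is the whole state space and $\tau=\infty$. Otherwise $X$ is continued after $\tau$ in an arbitrary way. Only $A=\sigma\sigma^\top$ matters for the law of $Z$, so we take for $\sigma$ the lower triangular Cholesky factor of $A$.

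{\bf Observations.} The data are
$$
\Ob=(X_{i/n})_{i=0,\dots,n}.
$$
No value of $Y$ is available. We want the asymptotic form of the likelihood of $\Ob$, and through it the best possible accuracy for an estimator of $\theta$.

{\bf Motivation.} Gloter and Gobet \cite{GG} proved the LAMN property for the local means of a scalar diffusion. They regarded that model as a first case of the problem above, which they formulated and left open in their Section 1.1. The main application is to stochastic volatility. There $X$ is a vector of log-prices, and $Y$ collects the factors which drive its volatility, the volatility of these factors, and so on.

{\bf Literature background.} When $d'=0$, the LAMN property is due to Dohnal \cite{Dohnal} and Gobet \cite{Gobet}, and efficient estimators to Genon-Catalot and Jacod \cite{GCJ}. Ogihara \cite{Ogihara} treated nonsynchronous sampling. Fukasawa and Ogihara \cite{FO} extended \cite{GG} to a class of multidimensional degenerate diffusions under partial observation. In all these results the rate is $n^{-1/2}$. For a Gaussian diffusion observed with noise, Gloter and Jacod \cite{GJ} obtained local asymptotic normality at the rate $n^{-1/4}$.

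For the diffusion coefficient of a hidden volatility, the rate $n^{-1/4}$ goes back to Gloter \cite{Gloter} and its optimality to Hoffmann \cite{Hoffmann}. Nonparametric estimators of the leverage and of the volatility of volatility with this rate are given in \cite{WM,Vetter}. The rate $n^{-1/8}$ is reached in \cite{LLZ} when prices are noisy, and minimax rates in the presence of jumps are found in \cite{Liu}. These works concern one hidden layer and do not expand the likelihood. In filtering theory, the idea of extracting information from the quadratic variation of a process which is itself only approximately known appears in Picard \cite{Picard}. We know of no published LAMN theorem for \eqref{E:sde} in which the parameter acts through the hidden component.

{\bf Outlook.} Our results answer the question of \cite{GG} for elliptic systems under constant rank conditions. Hypoelliptic systems are not covered, and neither are paths which cross a set where the ranks drop. The tuning constants of our efficient estimator grow slowly with $n$, at a speed which we do not quantify.

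\subsection{Main results}
Throughout the paper we set
$$
\delta_k=n^{-2^{-k}},\qquad\text{so that}\quad \delta_0=1/n,\quad \delta_{k}^2=\delta_{k-1}.
$$
An example shows where these scales come from.

\begin{example}[A cascade of volatilities]\label{ex:cascade}
Let $X=Z^0$ and
$$
\dd Z^k_t=\exp(Z^{k+1}_t)\,\dd B^k_t\quad(0\le k<m),\qquad Z^m\equiv\theta .
$$
Arguing informally, suppose that each time interval of length $\delta$ carries one unit of information on $Z^k$. Over a window of length $\ell$ the level of $Z^k$ is then known within $(\delta/\ell)^{1/2}$, while $Z^k$ moves by $\ell^{1/2}$. Its increments become visible when $\ell=\delta^{1/2}$, and each of them carries one unit of information on $Z^{k+1}$. Thus every hidden layer should replace the rate by its square root. Theorem \ref{T:LAMN} confirms this. For $m=1,2,3$ the rates are $n^{-1/2}$, $n^{-1/4}$, $n^{-1/8}$, and the informations are
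$$
2,\qquad 2^{-1/2}e^{\theta},\qquad 2^{-5/4}e^\theta\int_0^1\exp(Z^2_t/2)\,\dd t .
$$
\end{example}

In general we split the state and the parameter into groups of coordinates, called levels:
$$
z=(z^0,z^1,\dots,z^{m+1}),\quad z^0=x,\qquad \theta=(\theta^1,\dots,\theta^m),\qquad m\ge1 .
$$
The groups $z^m$, $z^{m+1}$ and any of the $\theta^k$ may be empty. We write $u=(z,\theta)$, $u^k=(z^k,\theta^k)$ and $u^{\le k}=(u^0,\dots,u^k)$, where $\theta^0$ and $\theta^{m+1}$ are empty. Matrices are cut into blocks accordingly, and $A_{<k}$ is the diffusion matrix of $(Z^0,\dots,Z^{k-1})$.

\medskip\noindent{\bf Assumption (R)}
\begin{enumerate}
\item[1)] The functions $b$ and $A$ are $\mathcal C^\infty$ on $U\times\Theta$, and $A$ is positive definite.
\item[2)] The law of $Z_0$ is continuous in $\theta$ for the total variation distance.
\end{enumerate}
{\bf Assumption (N)}
\begin{enumerate}
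\item[1)] For $1\le k\le m$, the matrix $A_{<k}$ depends only on $u^{\le k}$.
\item[2)] For $1\le k\le m$, the map $z^k\mapsto A_{<k}$ is an injective immersion when the other variables are fixed.
\item[3)] Either $\tau>1$ almost surely for every $\theta$, or $z^{m+1}$ is empty.
\end{enumerate}
No structure is imposed on the drift. The noises of the different levels may be correlated, and $X$ may act on all the hidden coordinates. The last group $z^{m+1}$ need not be recoverable from the path of $X$. Theorem \ref{T:form} below explains why (N) is the general case.

We now define the information. A direction $w$ in the space of $u$ has level $k$ if $w^j=0$ for $j\ne k$. Put $\mathsf S=\sigma^{-1}(\partial_wA)\sigma^{-\top}$. We define quadratic forms $J_k=J_k(u)$ on the directions of level $k$ by
\begin{align}
J_1(w)&=\tfrac12\tr\big[(\mathsf S^{00})^2\big],\label{E:J1}\\
J_{k+1}(w)&=\frac1\pi\int_0^\infty\Big\{\tr\big[(\mathsf S^{k,<k})^\top P_k(\omega)\mathsf S^{k,<k}\big]+\tfrac12\tr\big[(P_k(\omega)\mathsf S^{kk})^2\big]\Big\}\dd\omega,\label{E:Jk}
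\end{align}
where
$$
P_k(\omega)=\Lambda_k(\Lambda_k+\omega^2\Id)^{-1},\qquad \Lambda_k=(\sigma^{kk})^\top J_k^{zz}\sigma^{kk}.
$$
Here $J_k^{zz},J_k^{z\theta},J_k^{\theta z},J_k^{\theta\theta}$ are the blocks of the matrix of $J_k$. By induction, $J_k$ is a smooth function of $u^{\le k}$, and $J_k(w)=0$ if and only if $\partial_wA_{<k}=0$. In particular $J_k^{zz}$ is positive definite. We set
$$
\I_k=J_k^{\theta\theta}-J_k^{\theta z}(J_k^{zz})^{-1}J_k^{z\theta},\qquad
\I_\theta=\diag\Big(\int_0^1\I_k(Z_t,\theta)\,\dd t\Big)_{1\le k\le m}.
$$
Let $r_n$ be the diagonal matrix which multiplies $\theta^k$ by $\delta_k$. Let $\mathcal Z^n_{\theta_0,\theta}$ be the density, with respect to the law of $\Ob$ under $\PP_{\theta_0}$, of the absolutely continuous part of its law under $\PP_\theta$.

\begin{thm}\label{T:LAMN}
Assume (R) and (N), and let $\theta_0\in\Theta$. There are $\Ob$-measurable vectors $N_n$ and symmetric matrices $I_n$ such that, for every $h$,
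$$
\log\mathcal Z^n_{\theta_0,\theta_0+r_nh}=h\cdot N_n-\tfrac12\,h\cdot I_nh+R_n(h),
$$
and the following holds under $\PP_{\theta_0}$ in restriction to $\{\tau>1\}$. In probability, $R_n(h)\to0$ and $I_n\to\I_{\theta_0}$. Moreover $N_n$ converges stably in law to $\I_{\theta_0}^{1/2}\mathcal N$, where $\mathcal N$ is a standard Gaussian vector independent of $Z$.
\end{thm}

If $\tau>1$ and $\I_{\theta_0}$ is invertible almost surely, this is the LAMN property. The convolution and minimax theorems of Jeganathan \cite{Jeg1,Jeg2} then identify $\I_{\theta_0}^{-1/2}\mathcal N$ as the best possible limit for $r_n^{-1}(\widehat\theta_n-\theta_0)$. This bound is attained.

\begin{thm}\label{T:eff}
Assume (R) and (N), and suppose that for every $\theta$, almost surely, $\tau>1$ and $\I_\theta$ is invertible. Suppose that some estimator $\widetilde\theta_n$ is consistent, uniformly on compact subsets of $\Theta$. Then there is an estimator $\widehat\theta_n$ such that, for every $\theta_0$,
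$$
r_n^{-1}(\widehat\theta_n-\theta_0)-\I_{\theta_0}^{-1}N_n\xrightarrow[n\to\infty]{\PP_{\theta_0}}0 .
$$
In particular $r_n^{-1}(\widehat\theta_n-\theta_0)$ converges stably in law to $\I_{\theta_0}^{-1/2}\mathcal N$.
\end{thm}

\begin{rem}
Consider the Heston model under the Feller condition. The martingale parts of $X$ and $Y$ are $\int\sqrt Y\dd B^0$ and $\int\varsigma\sqrt Y(\rho\,\dd B^0+\sqrt{1-\rho^2}\,\dd B^1)$. The parameter $\theta=(\varsigma,\rho)$ has level two, the rate is $n^{-1/4}$, and
$$
\I_\theta=\diag\Big(\frac1{\varsigma(1-\rho^2)^{1/2}},\ \frac{\varsigma}{(1-\rho^2)^{3/2}}\Big)\int_0^1\frac{\dd t}{\sqrt{8Y_t}} .
$$
\end{rem}

Now let $A$ be any smooth positive definite diffusion matrix, and let $\theta$ be scalar, as in \cite{GG}. The successive quadratic variations of $X$ are described by the functions
$$
\Psi_0(z,\theta)=x,\qquad \Psi_{k+1}=\big(\Psi_k,\ \nabla_z\Psi_k\,A\,(\nabla_z\Psi_k)^\top\big).
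$$
Call a point regular if the ranks of $\nabla_z\Psi_k$ and of $\nabla_{(z,\theta)}\Psi_k$ are constant near it, for all $k\le d'+1$. Its depth $k_*$ is the first $k$ for which the two ranks differ.

\begin{thm}\label{T:form}
The regular points form a dense open set, and $k_*\in\{1,\dots,d'+1,\infty\}$. Around a regular point there is a smooth change of the hidden coordinates, depending on $\theta$, after which conditions 1) and 2) of (N) hold on a box and one of the following occurs.
\begin{enumerate}
\item[a)] $k_*<\infty$, $\theta=\theta^{k_*}$ and $\I_{k_*}>0$.
\item[b)] $k_*=\infty$, and the diffusion matrix of $Z^{\le m}$ is a function of $z^{\le m}$ alone.
\end{enumerate}
The group $z^{m+1}$ is empty if and only if $\nabla_z\Psi_{d'}$ has rank $d+d'$.
\end{thm}

Thus, as long as the process stays near a regular point of finite depth, and under (R) and condition 3) of (N), the optimal rate is $n^{-2^{-k_*}}$. It can be found by differentiating the coefficients. By Example \ref{ex:cascade}, every depth occurs.

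\subsection{Outline of the paper}
As in \cite{GJ,GG}, we cut time into blocks and reveal the hidden state at their ends. As in \cite{Gobet,GG}, we write scores as conditional expectations of Malliavin weights. The blocks of \cite{GG} contain a slowly growing number of data, which are nearly Gaussian. Ours have length of order $\delta_k$, and for $k\ge1$ no such approximation is available. We proceed by induction on $k$.

Section \ref{S:score} deals with one block. Lemma \ref{L:key} bounds the score by means of a feedback control, and Proposition \ref{P:block} approximates it by a statistic which does not involve the revealed values. In Section \ref{S:asymptotic} we sum over the blocks and construct an estimating function close to the exact score of $\Ob$. Theorems \ref{T:LAMN} and \ref{T:eff} are deduced in Section \ref{S:initial}. The Appendix contains a moment computation, a Gaussian lemma and the proof of Theorem \ref{T:form}.

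\medskip
{\bf Notations.} We put $t_i=i/n$, $\F_t=\sigma(Z_0;B_s,s\le t)$ and $\langle\alpha,\alpha'\rangle=\tr(\alpha^\top\alpha')$. For $u=(z,\theta)$, $E_u$ is the expectation when $Z_0=z$ and the parameter is $\theta$. We often omit $\theta$ from the arguments of a function. For random variables, $O(\cdot)$ and $o(\cdot)$ refer to every $\mathbf L^p$ norm, uniformly in $u$, as $n\to\infty$. They may depend on the tuning constants introduced in Section \ref{S:stat}, whereas constants denoted by $C$ do not. We write $O(n^{-\infty})$ for a sequence smaller than every power of $1/n$. Finally, $\cs_r(t)=\sqrt2\cos\pi rt$ and $\sn_r(t)=\sqrt2\sin\pi rt$.

\section{Score function for a block of data}\label{S:score}

In this section and the next we work with a \emph{truncated model}, whose coefficients are $b\circ\varpi$ and $\sigma\circ\varpi$. The smooth map $\varpi$ acts coordinate by coordinate, has bounded derivatives, sends the whole space into a compact part of $U\times\Theta$, and is the identity on an open box $\mathcal U$. We keep the names $b$ and $\sigma$. These functions, their derivatives and $\sigma^{-1}$ are now bounded, and condition 1) of (N) holds everywhere.

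A set $\K$ is \emph{admissible} if it consists of all $u$ such that $u^{\le m}$ lies in a given compact box, with nonempty interior, contained in the projection of $\mathcal U$. Near such a set condition 2) of (N) holds and the $J_k$ are unchanged.

Put $L(u;w)=\sigma^{-1}\partial_w\sigma$, so that $\mathsf S=L+L^\top$. The upper left corners of $\sigma$ are the Cholesky factors of those of $A$. Hence the rows of level $j$ of $L(u;w)$ depend only on $u^{\le j+1}$ and $w^{\le j+1}$. Let $\M_k$ be the space of block lower triangular matrices whose rows of level less than $k$ vanish. It is stable under multiplication on either side by block lower triangular matrices, and
\begin{equation}\label{E:LM}
w^{\le k}=0\quad\Longrightarrow\quad L(u;w)\in\M_k .
\end{equation}

A \emph{block} is an interval $I=[s,t]\subset[0,1]$ whose ends are grid points. We set
$$
\A_I=\sigma(Z_s,\ Z_t,\ X_{t_i}:t_i\in I),\qquad Q_I=\sum_{s\le t_i<t}q_i,
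$$
where $q_i=n(B_{t_{i+1}}-B_{t_i})(B_{t_{i+1}}-B_{t_i})^\top-\Id$. Suppose that $I$ is cut into consecutive blocks $I_j$, and that $\xi_j$ is a function of $Z$ and of the increments of $B$ on $I_j$. The Markov property gives
\begin{equation}\label{E:markov}
E\big[\xi_j\,\big|\,\textstyle\bigvee_l\A_{I_l}\big]=E[\xi_j\mid\A_{I_j}].
\end{equation}
If the $\xi_j$ are martingale differences, then so are these conditional expectations.

\subsection{An exact formula using Malliavin calculus}
Let $I=[0,\ell]$, $\sigma_i=\sigma(Z_{t_i})$ and $L_i(w)=L(Z_{t_i};w)$. A \emph{displacement} is a sequence of directions $w_i=(\Delta_i,\eta)$, $0\le i\le n\ell$, such that $w_0$ is deterministic and
\begin{equation}\label{E:disp}
\Delta_{i+1}=\Delta_i+n^{-1}\sigma_iv_i+\sigma_i\gamma_i\sigma_i^{-1}(Z_{t_{i+1}}-Z_{t_i}).
\end{equation}
The vectors $v_i$ and matrices $\gamma_i$ are $\F_{t_i}$-measurable, with finite moments. All our displacements satisfy $\Delta_i^0=0$, so they do not move the data. A \emph{test function} is a smooth function $G$ of $(Z_{t_i})_{i\le n\ell}$ whose derivatives have polynomial growth. We write $\partial_\Delta G=\sum_i\nabla_iG\cdot\Delta_i$.

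\begin{lem}\label{L:ibp}
For every displacement there is a variable $H$ such that, for all test functions,
\begin{equation}\label{E:ibp}
E_u[\partial_\Delta G]-\partial_{w_0}E_u[G]=E_u[GH].
\end{equation}
It has the form
\begin{equation}\label{E:H}
H=\sum_{i<n\ell}\Big\{v_i\cdot(B_{t_{i+1}}-B_{t_i})+\langle\gamma_i-L_i(w_i),q_i\rangle+\mathsf r_i\Big\},
\end{equation}
where the $\mathsf r_i$ are martingale differences and
$$\norme{\mathsf r_i}_p\le Cn^{-1/2}\big(\norme{w_i}_p+\norme{\gamma_i}_p+n^{-1/2}\norme{v_i}_p\big).$$
\end{lem}

\begin{proof}
Consider first one step, with deterministic $w,v,\gamma$. Let $\xi=\sqrt n(Z_{1/n}-z)$, regarded as a functional of the Brownian motion $\bar B_t=\sqrt nB_{t/n}$. It is the value at time $1$ of the solution of a uniformly elliptic equation with coefficients $\sigma(z+n^{-1/2}\cdot)$ and $n^{-1/2}b(z+n^{-1/2}\cdot)$. Let $\mathsf C$ be its Malliavin matrix. The standard estimates for such equations \cite[Chapter 2]{Nualart} give
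$$
\xi=\sigma\bar B_1+O(n^{-1/2}),\quad \partial_w\xi=(\partial_w\sigma)\bar B_1+O(n^{-1/2}|w|),\quad \mathsf C^{-1}=A^{-1}+O(n^{-1/2})
$$
in all Malliavin--Sobolev norms. Put $F=n^{-1/2}\sigma v+\sigma\gamma\sigma^{-1}\xi-\partial_w\xi$. Then $\Delta_1-\partial_wZ_{1/n}=n^{-1/2}F$. So the left side of \eqref{E:ibp} equals $E[\nabla_\xi G\cdot F]=E[GH]$, where $H$ is the Skorohod integral of $F^\top\mathsf C^{-1}D\xi$. The leading part of this integrand is constant in time and equal to $n^{-1/2}v+(\gamma-L(u;w))\bar B_1$. Its integral is $v\cdot B_{1/n}+\langle\gamma-L(u;w),q_0\rangle$. The remainder is centred and linear in $(w,v,\gamma)$, and the continuity of the Skorohod integral gives its bound.

In general, write $E[G\mid\F_{t_i}]=G_i(Z_{t_0},\dots,Z_{t_i},\theta)$, which is again a test function. By the one step formula, applied conditionally on $\F_{t_i}$, the increment of $E_u[\partial_\Delta G_i+\partial_\eta G_i]$ from $i$ to $i+1$ is the expectation of $G$ times the $i$-th term of \eqref{E:H}. Summing over $i$ gives \eqref{E:ibp}.
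\end{proof}

When $w_0=0$ we write $H(\Delta)$ for $H$. If moreover $\Delta_{n\ell}=0$, then $E_u[H(\Delta)\mid\A_I]=0$.

\subsection{The size of the score}
The sum in the next lemma has size $\sqrt{n\ell}$. Only a small part of it is visible in $\A_I$.

\begin{lem}\label{L:key}
Let $0\le k\le m$ and $p\ge2$. For all large $n$, all blocks $I=[0,\ell]$ and all $\F_{t_i}$-measurable $\alpha_i\in\M_k$ with finite moments,
$$
\Big\lVert E_u\Big[\sum_{i<n\ell}\langle\alpha_i,q_i\rangle\,\Big|\,\A_I\Big]\Big\rVert_p\le C\Big(\frac\ell{\delta_k}+\log n\Big)^{1/2}\max_i\norme{\alpha_i}_p .
$$
\end{lem}

\begin{proof}
For $k=0$ this is Burkholder's inequality. Let $k\ge1$ and $\max_i\norme{\alpha_i}_p=1$. We absorb $\alpha$ in a displacement with $w_0=0$, and pull each level back to zero at its own speed. For $1\le j\le m+1$ put
$$
\lambda_i^j=\max\big(1/\delta_{j\wedge k},\ 1/(\ell-t_i)\big),\qquad (\sigma_iv_i)^j=-\lambda_i^j\Delta_i^j,\qquad (\sigma_iv_i)^0=0 .
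$$
Let $\Pi$ erase the rows of level $0$ of a matrix. Take $\gamma_i=\alpha_i+\Pi L_i(\Delta_i)$, except at the last step, where $\gamma_i=0$. At that step $\lambda_i^j=n$, so $\Delta_{n\ell}=0$ and $E_u[H(\Delta)\mid\A_I]=0$. It suffices to bound $H(\Delta)-\sum_i\langle\alpha_i,q_i\rangle$.

Solving \eqref{E:disp}, we get for $i<n\ell$
$$
\Delta_i^j=\sum_{l<i}c_{l,i}\,\big(\sigma_l\gamma_l\sigma_l^{-1}(Z_{t_{l+1}}-Z_{t_l})\big)^j,\qquad c_{l,i}=\prod_{l<l'<i}(1-\lambda_{l'}^j/n).
$$
We have both $c_{l,i}\le(1-1/(n\delta_{j\wedge k}))^{i-l-1}$ and $c_{l,i}\le(n\ell-i)/(n\ell-l-1)$. Therefore $\sum_lc_{l,i}^2\le2n/\lambda_i^j$. Let $\bar\gamma_j$ be the maximum over $i$ of the $\mathbf L^p$ norm of the rows of level at most $j$ of $\gamma_i$. Burkholder's inequality, and the Cauchy--Schwarz inequality for the drift, give
\begin{equation}\label{E:Delta}
\lVert\Delta_i^j\rVert_p\le C\bar\gamma_j(\lambda_i^j)^{-1/2}\le C\bar\gamma_j\,\delta_{j\wedge k}^{1/2}.
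\end{equation}
We insert this in the definition of $\gamma_i$. First, $\bar\gamma_{m+1}\le1+C\delta_k^{1/2}\bar\gamma_{m+1}$, so $\bar\gamma_{m+1}\le2$ for large $n$. Next, for $j<k$, the rows of level at most $j$ of $\gamma_i$ involve only $\Delta_i^{\le j+1}$. Hence $\bar\gamma_j^2\le C\delta_{j+1}\bar\gamma_{j+1}^2$. Since $\delta_{j+1}=\delta_j/\delta_{j+1}$, these inequalities telescope to $\bar\gamma_j^2\le C\delta_{j\wedge k}/\delta_k$. Returning to \eqref{E:Delta}, we find
$$
\norme{v_i}_p^2\le C\Big(\frac1{\delta_k}+\frac1{\ell-t_i}\Big),\qquad \lVert\Delta_i^1\rVert_p^2\le\frac{C\delta_1^2}{\delta_k}=\frac C{n\delta_k}.
$$
The last step and the $\mathsf r_i$ contribute a term bounded in $\mathbf L^p$. What remains of $H(\Delta)-\sum_i\langle\alpha_i,q_i\rangle$ is
$$
\sum_iv_i\cdot(B_{t_{i+1}}-B_{t_i})-\sum_i\langle L_i(\Delta_i)-\Pi L_i(\Delta_i),q_i\rangle .
$$
The second sum involves only $\Delta_i^1$. By Burkholder's inequality, the squared $\mathbf L^p$ norms of both sums are at most $C(\ell/\delta_k+\log n)$.
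\end{proof}

\subsection{Iterated spectral statistics}\label{S:stat}
A \emph{scheme of level $k$}, $0\le k<m$, consists of a constant $K$, a block length $\ell\sim K\delta_k$, and a function
$$g=(\bar g,VV^\top)$$
of the data in $[0,\ell]$, regarded as a vector. Local Fourier coefficients of the data were used for noisy observations by Rei\ss{} \cite{Reiss}. Here we square them and repeat the construction.

At level $0$ we choose an integer $K$ and put
$$
\ell=K/n,\qquad \bar g=X_0,\qquad V=\big(\sqrt n(X_{t_{i+1}}-X_{t_i})\big)_{i<K}.
$$
At level $k\ge1$ we choose integers $K,R$ and a scheme of level $k-1$, whose objects carry a prime. We put
$$
\kappa=K^2/K',\qquad N=\lceil(\kappa/\ell')^{1/2}\rceil,\qquad\ell=N\ell' .
$$
Then $\ell\sim K\delta_k$, $N\ell=\kappa+O(\ell)$ and $\ell'=O(\ell^2)$. Let $g'_j$ be the statistic $g'$ computed on $I_j=[j\ell',(j+1)\ell']$. We define $V=(V_1,\dots,V_R)$ and $\bar g$ by
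$$
V_r=N^{-1/2}\sum_{j<N}\cs_r\Big(\frac{j+1/2}N\Big)g'_j,\qquad \bar g=\frac1N\sum_{j<N}g'_j .
$$
The weights in $V_r$ sum to zero as soon as $2N>R$.

To a scheme we attach the functions $\mu=(\bar\mu,\Sigma)$ and $\Gamma$ of $u$, which do not depend on $n$. At level $0$, $\bar\mu=x$ and $\Sigma=\diag(A_{<1},\dots,A_{<1})$. At level $k\ge1$,
\begin{equation}\label{E:Sigma}
\bar\mu=\mu',\qquad\Sigma=\diag\Big(\Gamma'+\frac\kappa{\pi^2r^2}\nabla_z\mu'\,A\,(\nabla_z\mu')^\top\Big)_{r\le R}.
\end{equation}
At every level, $\Gamma$ is the covariance matrix of $(0,\mathsf V\mathsf V^\top)$, where $\mathsf V$ is centred Gaussian with covariance $\Sigma$.

By induction, $\mu$ and $\Gamma$ depend only on $u^{\le k+1}$. Moreover, near an admissible set and for fixed $\theta$,
\begin{equation}\label{E:imm}
z^{\le k}\mapsto\bar\mu\quad\text{and}\quad z^{\le k+1}\mapsto\mu\quad\text{are injective immersions.}
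\end{equation}
Indeed, the first assertion at level $k$ is the second at level $k-1$. Given $z^{\le k}$, formula \eqref{E:Sigma} is then an injective affine function of $A_{<k+1}$, and condition 2) of (N) applies.

For any block of a scheme, let $d$ be its statistic minus the conditional expectation at the left end of the block. A scheme of level $k$ contains schemes of the levels $l<k$, with block lengths $\ell_l$ and matrices $\Gamma_l$. Let $\Xi$ be the vector formed by $\ell^{-1/2}B_\ell$ and, for each $l<k$, by $(\ell_l/\ell)^{1/2}$ times the sum of the variables $d$ over the blocks of level $l$ in $[0,\ell]$. The next lemma is proved in Section \ref{S:moments}.

\begin{lem}\label{L:stat}
We have $E_ug=\mu(u)+O(\ell)$ and $\bar g=\bar\mu(u)+O(\ell^{1/2})$. Up to $O(\ell^{1/2})$, each moment of $(V,\Xi)$ is that of a centred Gaussian vector in which $V$ has covariance $\Sigma(u)$. The covariance matrix of the vector $(\Xi,g)$ is
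\begin{equation}\label{E:cov}
\diag(\Id,\Gamma_0,\dots,\Gamma_{k-1},\Gamma)(u)+O(\ell^{1/2}).
\end{equation}
\end{lem}

\subsection{An observable approximation for the score}
We say that a scheme of level $k$ is \emph{$(\ve,p)$-accurate} on $\K$ if there is a smooth, compactly supported matrix function $a$ of $u^{\le k+1}$, with rows indexed by the coordinates of $u^{k+1}$, which has the three following properties.
\begin{enumerate}
\item[(A1)] With $I=[0,\ell]$, and for all $w$ such that $w^{\le k}=0$,
$$
\limsup_n\sup_{u\in\K}\big\lVert E_u[\langle L(u;w),Q_I\rangle\mid\A_I]-w^{k+1}\cdot a(u)(g-E_ug)\big\rVert_p\le\ve\sqrt K|w| .
$$
\item[(A2)] On $\K$, $|a\Gamma a^\top-KJ_{k+1}|\le\ve K$.
\item[(A3)] On $\K$, $|a\nabla_{u^{k+1}}\mu-KJ_{k+1}|\le\ve K$, and the columns of this difference which correspond to $z^{k+1}$ vanish.
\end{enumerate}

\begin{prop}\label{P:block}
Let $\K$ be admissible, $0\le k<m$, $\ve>0$ and $p\ge2$. There is a scheme of level $k$ which is $(\ve,p)$-accurate on $\K$, as are all the schemes it contains.
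\end{prop}

\begin{proof}
We use induction on $k$. It is enough to obtain the bounds with $C\ve$ in place of $\ve$, for small $\ve$. In this proof $\sigma$ stands for $\sigma(u)$, and $|w|\le1$. We put
$$\beta_t=\ell^{-1/2}\sigma^{-1}(Z_{\ell t}-z),\qquad 0\le t\le1 .$$

\noindent$\bullet$ \underline{An exact identity.} Let $\alpha\in\M_{k\vee1}$ be deterministic, and let $e_c$ run over the basis vectors of the $z$-space of level at least $k\vee1$. Consider the displacements
$$
\Delta_i^\alpha=\sigma\alpha\sigma^{-1}(Z_{t_i}-z),\qquad\Delta_i^c=\ell^{-1/2}t_i\,\sigma e_c .
$$
We have $\Delta^\alpha_{n\ell}=\sum_c(\alpha\beta_1)_c\Delta^c_{n\ell}$ and $\partial_{\Delta^c}\beta_1=e_c$. So, for a test function $G$ of the variables which generate $\A_I$,
$$\partial_{\Delta^\alpha}G=\sum_c\partial_{\Delta^c}\big(G\,(\alpha\beta_1)_c\big)-G\tr\alpha .$$
Lemma \ref{L:ibp} gives
\begin{equation}\label{E:bridge}
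E_u[H(\Delta^\alpha)\mid\A_I]=\sum_c(\alpha\beta_1)_c\,E_u[H(\Delta^c)\mid\A_I]-\tr\alpha .
\end{equation}

\noindent$\bullet$ \underline{(A1) and (A2) for $k=0$.} Write $L(u;w)=\alpha^0+\alpha$, where $\alpha^0$ consists of the rows of level $0$ and $\alpha\in\M_1$. Up to $o(1)$, $\langle\alpha^0,Q_I\rangle$ is a linear function of $VV^\top-E_uVV^\top$. This defines $a$, and its limiting variance is $KJ_1(w^1)$. The block has a fixed number of steps, so $H(\Delta^\alpha)=\langle\alpha,Q_I\rangle+o(1)$ and $H(\Delta^c)=e_c\cdot\beta_1+o(1)$. By \eqref{E:bridge},
$$E_u[\langle\alpha,Q_I\rangle\mid\A_I]=\beta_1\cdot\alpha\beta_1-\tr\alpha+o(1).$$
In the limit its $\mathbf L^p$ norm is bounded independently of $K$. Thus (A1) and (A2) hold for large $K$.

\medskip\noindent$\bullet$ \underline{The Gaussian limit for $k\ge1$.} We choose the constants in the following order. We fix $K$. We take the integer $R$ given by Lemma \ref{L:gauss} of the Appendix for the compact set $\Lambda_k(\K)$. Then we take a scheme of level $k-1$ which is $(\ve',2p)$-accurate on an admissible neighbourhood of $\K$. Constants $C_{K,R}$ do not depend on this last choice. We write $\xi\approx\xi'$ when
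$$\limsup_n\sup_{u\in\K}\norme{\xi-\xi'}_p\le C_{K,R}\,\ve' .$$

Let $a'_z$ be the rows of $a'(u)$ which correspond to $z^k$, and put
$$
W_{j/N}=\ell^{1/2}(\sigma^{kk})^\top a'_z\sum_{l<j}\big(g'_l-\mu'(Z_{l\ell'})\big).
$$
Below, integrals involving $\beta$ or $W$ are left point sums on the grid $\{j/N\}$. They are test functions, measurable for $\mathcal B=\bigvee_j\A_{I_j}$.

By Lemma \ref{L:stat}, $(\beta,W)$ is, up to $o(1)$, a martingale with increments $O(N^{-1/2})$. Consider a sequence of points of $\K$ along which $u^{\le m}$ converges. By \eqref{E:cov} and the martingale invariance principle, $(\beta,W)$ converges to a pair of independent Brownian motions. The first is standard. The second has covariance $\kappa(\sigma^{kk})^\top a'_z\Gamma'a_z'^\top\sigma^{kk}$, which by (A2) is within $CK^2\ve'$ of $K^2\Lambda_k$. The integrals of smooth functions and the integral of $\beta$ against $W$ converge jointly, as one sees by comparing them with Riemann sums on a fixed grid. All moments converge, by Burkholder's inequality.

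\medskip\noindent$\bullet$ \underline{Use of the induction hypothesis.} Let $f_t$ be either $\alpha\beta_t$ with $\alpha\in\M_k$ bounded, or a smooth deterministic function such that $f_0=0$ and $f^{<k}=0$. Put $\Delta_i=\ell^{1/2}\sigma f_{t_i/\ell}$. We claim that
\begin{equation}\label{E:subst}
E_u\Big[\sum_i\langle L_i(\Delta_i),q_i\rangle\,\Big|\,\mathcal B\Big]\approx\int_0^1f^k\cdot\dd W,\quad\text{even in }\mathbf L^{2p}.
\end{equation}
By \eqref{E:markov} the left side is a sum of $N$ martingale differences, one for each $I_j$. The matrices $L_i(\Delta_i)$ lie in $\M_{k-1}$ and vary by $O(\ell'^{1/2})$ on $I_j$. By Lemma \ref{L:key}, freezing them at the left end of each $I_j$ costs $O((N\ell'\log n)^{1/2})=o(1)$ in total. We then apply (A1) on each $I_j$. This is allowed because $Z$ leaves the neighbourhood of $\K$ before time $\ell$ with probability $O(n^{-\infty})$, and all the variables have norms polynomial in $n$. The errors are martingale differences. The norm of their sum is asymptotically at most
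$$C(N\ell K')^{1/2}\ve'\sup_t\norme{f_t}_{2p},\qquad\text{and}\quad N\ell K'\to K^2 .$$
Finally, replacing $a'(Z_{j\ell'})$ by $a'(u)$, and the conditional mean of $g'_j$ by $\mu'(Z_{j\ell'})$, costs $o(1)$. Since $\Delta_i^k=\ell^{1/2}\sigma^{kk}f^k_{t_i/\ell}$, this proves \eqref{E:subst}.

For deterministic $f$ we have $\gamma_i=0$, and the first sum in \eqref{E:H} is $\int\dot f\cdot\dd\beta+o(1)$. Hence, still in $\mathbf L^{2p}$,
\begin{equation}\label{E:nu}
E_u[H(\Delta)\mid\mathcal B]\approx\nu(f):=\int_0^1\dot f\cdot\dd\beta-\int_0^1f^k\cdot\dd W .
\end{equation}

\noindent$\bullet$ \underline{Three relations.} The first one expresses the score through $(\beta,W)$. Take $\alpha=L(u;w)$, which is in $\M_k$ by \eqref{E:LM}, and let $\alpha^k$ be its rows of level $k$. For $\Delta^\alpha$ we have $v_i=0$ and $\gamma_i=\sigma_i^{-1}\sigma\alpha\sigma^{-1}\sigma_i$. Thus $\gamma_i-\alpha$ lies in $\M_k$ and is $O(\ell^{1/2})$. By Lemma \ref{L:key} it contributes $o(1)$ to \eqref{E:bridge}. Using \eqref{E:subst} on the left of \eqref{E:bridge} and \eqref{E:nu} on the right, we obtain
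\begin{equation}\label{E:rel1}
E_u[\langle\alpha,Q_I\rangle\mid\A_I]\approx\beta_1\cdot\alpha\beta_1-\tr\alpha+E_u[\Phi\mid\A_I],\qquad
\Phi=\int_0^1\alpha^k(\beta_t-t\beta_1)\cdot\dd W_t .
\end{equation}

The second relation describes what cannot be seen in $\A_I$. Let $f$ be deterministic with $f_0=f_1=0$. Let $\xi$ be the integral of a smooth deterministic function against $(\beta,W)$. For $G$ as above, $\partial_\Delta G=0$, so Lemma \ref{L:ibp} gives $E_u[G\,\partial_\Delta\xi]=E_u[G\xi H(\Delta)]$. Now $\partial_\Delta\beta=f$ and
$$\partial_\Delta W_{j/N}=-\ell(\sigma^{kk})^\top a'_z\sum_{l<j}\nabla_z\mu'(Z_{l\ell'})\,\sigma f_{l/N}.$$
Hence $\partial_\Delta\xi$ is deterministic up to $o(1)$. As $\xi$ is $\mathcal B$-measurable, \eqref{E:nu} and H\"older's inequality yield
\begin{equation}\label{E:rel2}
E_u[\xi\,\nu(f)\mid\A_I]\approx E_u[\xi\,\nu(f)] .
\end{equation}

The third relation describes what can be computed from the data. Since the weights in $V_r$ sum to zero, a Taylor expansion of $\mu'$ gives
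$$
V_r=N^{-1/2}\sum_j\cs_r(j/N)\big(g'_j-\mu'(Z_{j\ell'})\big)+\sqrt\kappa\,\nabla_z\mu'(u)\,\sigma\int_0^1\cs_r\beta\,\dd t+o(1).
$$
In the components which come from $\bar g'$, the first sum is $o(1)$. By \eqref{E:imm}, these components determine $\int\cs_r\beta^{<k}\dd t$ linearly. Next multiply the whole identity by $\sqrt\kappa(\sigma^{kk})^\top a'_z$. The first sum becomes $\int\cs_r\dd W+o(1)$. The coefficient of $\beta^{>k}$ is zero, and by (A3) that of $\beta^k$ is exactly $K^2\Lambda_k$. Therefore
\begin{equation}\label{E:rel3}
O_r:=\Big(\int_0^1\cs_r\beta^{<k}\dd t,\ \int_0^1\cs_r\,(\dd W+K^2\Lambda_k\beta^k\dd t)\Big)=\mathsf D(u)V_r+o(1),
\end{equation}
where the matrix $\mathsf D$ is a smooth function of $u^{\le k+1}$ near $\K$.

\medskip\noindent$\bullet$ \underline{(A1) and (A2) for $k\ge1$.} Lemma \ref{L:gauss}, applied to $\Lambda_k(u)$ and $\alpha^k$, provides a decomposition
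$$
\Phi=\mathsf q(O_1,\dots,O_R)+\Phi_0+\Phi_1+\text{constant}.
$$
Here $\mathsf q$ is a quadratic form, and $\Phi_0$ is a finite sum of products $\xi\nu(f)$ as in \eqref{E:rel2}. We use the same coefficients for our discrete pair $(\beta,W)$, and this defines $\Phi_1$. For the Brownian pair of that lemma, $\norme{\Phi_1}_p\le C$. The limit of our $W$ is obtained from the Brownian motion of the lemma by a linear map within $C\ve'$ of the identity. By convergence of moments, $\limsup_n\sup_u\norme{\Phi_1}_p\le C+C_{K,R}\ve'$.

The matrix $\alpha^k$ is linear in $w^{k+1}$ and does not involve the rest of $w$. We may thus define $a$ near $\K$ by
$$w^{k+1}\cdot a(u)g=\mathsf q(\mathsf DV_1,\dots,\mathsf DV_R),$$
and extend it with a cutoff. Both variables in (A1) are centred, so additive constants play no role. By \eqref{E:rel1}--\eqref{E:rel3}, the left side of (A1) is at most $C+C_{K,R}\ve'$. By Lemma \ref{L:stat} and the variance estimate of Lemma \ref{L:gauss}, the same bound holds for the left side of (A2). It remains to take $K$ large and then $\ve'\le\ve$ small.

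\medskip\noindent$\bullet$ \underline{(A3) for all $k\ge0$.} Let $w$ have level $k+1$, and let $\mathsf b$ be a fixed vector. Apply Lemma \ref{L:ibp} to $G=\mathsf b\cdot g$ and to the constant displacement $w_i=w$. After freezing $L_i(w)$ by Lemma \ref{L:key}, we get
$$\partial_wE_u[\mathsf b\cdot g]=E_u[(\mathsf b\cdot g)\langle L(u;w),Q_I\rangle]+o(1).$$
By (A1) and \eqref{E:cov}, uniformly on $\K$,
$$
\big|\partial_wE_u[\mathsf b\cdot g]-\mathsf b\cdot\Gamma a^\top w^{k+1}\big|\le\ve\,(K\,\mathsf b\cdot\Gamma\mathsf b)^{1/2}+o(1).
$$
Integrate along a segment of direction $w$, let $n\to\infty$, and shrink the segment to a point. This gives the same inequality for $\mathsf b\cdot\partial_w\mu$, without the $o(1)$. Taking for $\mathsf b$ the rows of $a(u)$ and using (A2), we find $|a\nabla_{u^{k+1}}\mu-KJ_{k+1}|\le C\ve K$.

Let $\mathsf E$ be the $z^{k+1}$-columns of this difference, and $a_z$ the $z^{k+1}$-rows of $a$. For small $\ve$, the inverse of $a_z\nabla_{z^{k+1}}\mu$ is bounded by $C/K$. Replace $a$, near $\K$, by $a-\mathsf E(a_z\nabla_{z^{k+1}}\mu)^{-1}a_z$. This cancels $\mathsf E$. It changes the three bounds by at most $C\ve\sqrt K$, $C\ve K$ and $C\ve K$. For the first of these, note that $a_z(g-E_ug)$ has in the limit the moments of a variable of the second Wiener chaos with variance at most $CK$.
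\end{proof}

\section{Asymptotic study for the truncated model}\label{S:asymptotic}

Let the law of $Z_0$ be independent of $\theta$, and construct all the solutions from the same pair $(Z_0,B)$. We apply the previous results conditionally on $Z_0$. By Lemma \ref{L:ibp} on $[0,1]$, there is an $\Ob$-measurable score $S_n(\theta)$ such that
\begin{equation}\label{E:score}
\nabla_\theta E_\theta[G(\Ob)]=E_\theta[G(\Ob)S_n(\theta)]
\end{equation}
for all test functions of the data. Moreover $\eta\cdot S_n=-E_\theta[H\mid\Ob]$ for every displacement with $w_0=(0,\eta)$.

Fix an admissible set $\K$. Let $\Theta_0$ be its projection on the parameter, and let $\mathcal E$ be the event that $(Z_t,\theta)\in\K$ for all $t\le1$.

\begin{prop}\label{P:T}
For every $\ve>0$ there are smooth random functions $T_n=(T_n^1,\dots,T_n^m)$ of $\theta$, computed from $\Ob$, such that $T_n^k$ depends only on $\theta^{\le k}$ and the following holds under $\PP_{\theta_n}$, for any initial law and any sequence $\theta_n\to\theta_0$ in $\Theta_0$.
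\begin{enumerate}
\item[1)] If the events $\mathcal G_n$ depend only on $\Ob$ and $\PP_{\theta_n}(\mathcal G_n\setminus\mathcal E)=O(n^{-\infty})$, then
$$\limsup_nE_{\theta_n}\big[\mathbf 1_{\mathcal G_n}|r_nS_n(\theta_n)-T_n(\theta_n)|\big]\le C\ve .$$
\item[2)] On $\mathcal E$, $T_n(\theta_n)=\mathsf M_n+o(1)$, where $\mathsf M_n$ converges stably in law to $\mathcal V^{1/2}\mathcal N$ for some random matrix $\mathcal V$.
\item[3)] $r_nT_n$ converges in probability in $\mathcal C^1(\Theta_0)$ to a random function $F$.
\item[4)] When $\mathcal E$ holds for the process with parameter $\theta_0$, we have $F(\theta_0)=0$, and both $\mathcal V$ and the block diagonal part of $-\nabla F(\theta_0)$ are within $C\ve$ of $\I_{\theta_0}$.
\end{enumerate}
\end{prop}

To prove this, take the scheme of level $m-1$ given by Proposition \ref{P:block} with $p=2$. To treat $\theta^k$ we use the scheme of level $k-1$ which it contains. Until the end of the section $K,\ell,g,\mu,a$ refer to that scheme, so that $\ell\sim K\delta_k^2$. We let $I_j=[j\ell,(j+1)\ell]$, and $d_j$ is the centred statistic of $I_j$. Near $\K$ put
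$$
v_*=-(J_k^{zz})^{-1}J_k^{z\theta},\qquad w_*=\begin{pmatrix}v_*\\ \Id\end{pmatrix},\qquad a_*=w_*^\top a ,
$$
and extend $v_*$ with a cutoff in $u^{\le k}$. Since $w_*^\top J_k=(0,\I_k)$, properties (A2) and (A3) give, on $\K$,
\begin{equation}\label{E:astar}
a_*\nabla_{z^k}\mu=0,\qquad|a_*\nabla_{\theta^k}\mu-K\I_k|+|a_*\Gamma a_*^\top-K\I_k|\le C\ve K .
\end{equation}
We define $\mathsf M_n^k=\delta_k\sum_ja_*(Z_{j\ell})d_j$, where the sum is over the complete blocks.

\subsection{Proof of Proposition \ref{P:T}: the exact score}
Let $\eta$ be a unit direction for $\theta^k$. We move the hidden path along a moving average of $v_*\eta$. With $i_0=\lceil n\delta_k\rceil$, consider the displacement of level $k$
$$
\Delta_i=\frac1{i_0}\sum_{(i-i_0)\vee0\le l<i}v_*(Z_{t_l})\eta .
$$
It has $\gamma_i=0$. Moreover $v_i=O(\delta_k^{-1})$ for $i<i_0$ and $v_i=O(\delta_k^{-1/2})$ afterwards. Hence $H=-\sum_i\langle L_i(w_i),q_i\rangle+O(\delta_k^{-1/2})$.

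For $t_i\in I_j$, the difference $L_i(w_i)-L(Z_{j\ell};w_*(Z_{j\ell})\eta)$ lies in $\M_{k-1}$. It is $O(1)$ for $i<i_0$ and $O(\delta_k^{1/2})$ afterwards. We apply Lemma \ref{L:key} and \eqref{E:markov} to the first part on $[0,t_{i_0}]$, and Lemma \ref{L:key} to the second part on $[0,1]$. Each contributes $O(\delta_k^{-1/2})$ to the score. In the same way, the last incomplete block contributes $O(\sqrt{\log n})$. Using \eqref{E:markov} once more, we obtain
\begin{equation}\label{E:SM}
\delta_k\,\eta\cdot S_n=E[\widetilde{\mathsf M}_n\mid\Ob]+o(1),\qquad
\widetilde{\mathsf M}_n=\delta_k\sum_jE\big[\langle L(Z_{j\ell};w_*\eta),Q_{I_j}\rangle\mid\A_{I_j}\big].
\end{equation}
On $\mathcal E$, the variable $\widetilde{\mathsf M}_n-\eta\cdot\mathsf M_n^k$ is unchanged if its $j$-th term is multiplied by the indicator of $\{(Z_{j\ell},\theta)\in\K\}$. These terms are martingale differences, and there are at most $1/\ell$ of them. So (A1) gives
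\begin{equation}\label{E:MM}
\limsup_nE\big[\mathbf 1_{\mathcal E}|\widetilde{\mathsf M}_n-\eta\cdot\mathsf M_n^k|^2\big]\le C\ve^2 .
\end{equation}

We turn to the joint limit of $\mathsf M_n=(\mathsf M_n^k)_k$. Group all the terms according to the blocks of level $m-1$, and freeze $a_*$ at the left ends of these blocks, at a cost $o(1)$. One such block contributes to $\mathsf M_n^k$ the product of $(1+o(1))(\ell_{m-1}/K)^{1/2}a_*$ with the part of its vector $(\Xi,d)$ which comes from level $k-1$. By \eqref{E:cov}, the conditional covariances, summed up to time $t$, converge in probability to
$$
\mathcal V_t=\diag\Big(\frac1K\int_0^t(a_*\Gamma a_*^\top)(Z_s,\theta_0)\,\dd s\Big)_{k}.
$$
The sums of the conditional covariances with the increments of $B$ tend to $0$, also by \eqref{E:cov}, and so do the sums of fourth moments. In a Brownian filtration these three facts imply the stable convergence of $\mathsf M_n$ to $\mathcal V^{1/2}\mathcal N$, with $\mathcal V=\mathcal V_1$ \cite[Theorem IX.7.28]{JS}. The assertion on $\mathcal V$ in 4) follows from \eqref{E:astar}.

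\subsection{Proof of Proposition \ref{P:T}: the estimating function}
The martingale $\mathsf M_n^k$ still involves hidden values. By \eqref{E:imm} there is a smooth function $\widehat z(g,\theta^{\le k})$ such that $\widehat z(\mu(u),\theta^{\le k})=z^{\le k}$ near $\K$, and whose components of level less than $k$ depend on $g$ only through $\bar g$. Put
$$
\varphi(g,\theta)=a_*(\widehat z,\theta)\big(g-\mu(\widehat z,\theta)\big),\qquad\widehat z=\widehat z(g,\theta^{\le k}),
$$
multiplied by a compactly supported cutoff in $g$ which equals $1$ near $\mu(\K)$. For $u\in\K$, at the point $(\mu(u),\theta)$, we have
\begin{equation}\label{E:phi}
\varphi=0,\qquad\nabla_g\varphi=a_*\ \text{ on the components }VV^\top,\qquad|\nabla_{\theta^k}\varphi+K\I_k|\le C\ve K .
\end{equation}
For the second property, a change of $VV^\top$ moves only the level $k$ of $\widehat z$, and $a_*\nabla_{z^k}\mu=0$. For the third, differentiate $\varphi(\mu(u),\theta)=0$ in $\theta^k$, note that $\bar\mu$ does not depend on $\theta^k$, and use \eqref{E:astar}.

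Cut time into \emph{windows} of $2M$ blocks, with $M=\lceil\ell^{-2/5}\rceil$. In each window let $\widehat g_1$ and $\widehat g_2$ be the averages of $g$ over the first and the second half. We set
$$
T_n^k(\theta)=2M\delta_k\sum_{\text{windows}}\Big\{2\varphi\Big(\frac{\widehat g_1+\widehat g_2}2,\theta\Big)-\frac12\varphi(\widehat g_1,\theta)-\frac12\varphi(\widehat g_2,\theta)\Big\}.
$$
This is a jackknife. It removes the nonlinearity bias familiar from the estimation of volatility functionals \cite{JR,LLX}.

Let $\theta$ be the true value. Consider a window with left end $s$ and midpoint $s'$, and put $\mu_s=\mu(Z_s,\theta)$. By Lemma \ref{L:stat}, for $i=1,2$,
\begin{equation}\label{E:window}
\widehat g_i-\mu_s=\mathsf e_i+\mathsf p_i+O(\ell),\qquad\mathsf e_i=O(\ell^{1/5}),\quad\mathsf p_i=O(\ell^{3/10}).
\end{equation}
Here $\mathsf e_i$ is the average of the $d_j$, and $\mathsf p_i$ that of the $\mu_{j\ell}-\mu_s$. By Taylor's formula, the term in braces is
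$$
\varphi(\mu_s)+\nabla\varphi(\mu_s)\frac{\mathsf p_1+\mathsf p_2}2+\nabla\varphi(\mu_s)\frac{\mathsf e_1+\mathsf e_2}2+\frac12\nabla^2\varphi(\mu_s)(\widehat g_1-\mu_s,\widehat g_2-\mu_s)+O(\ell^{3/5}).
$$
There are at most $1/(2M\ell)$ windows, so errors $O(\ell^{3/5})$ contribute $O(\ell^{1/10})$ to $T_n^k$. We examine the other terms.

The first two add up to the average of the $\varphi(\mu_{j\ell})$, up to $O(M\ell)=O(\ell^{3/5})$. This average vanishes on $\mathcal E$.

The quadratic term is $O(\ell^{2/5})$, and we claim that its conditional mean given $\F_s$ is $O(\ell^{3/5})$. Since $E[\widehat g_2\mid\F_{s'}]=\mu_{s'}+O(M\ell)$, only the covariance of $\mathsf e_1$ with the martingale part of $\mu_{s'}-\mu_s$ needs attention. Each $d_j$ is correlated only with the increment of this martingale on $I_j$. That increment is $(\nabla_z\mu\,\sigma)(Z_{j\ell})(B_{(j+1)\ell}-B_{j\ell})+O(\ell)$, so the covariance is $O(\ell)$ by \eqref{E:cov}. This proves the claim. After centring, the quadratic terms contribute $O(M\delta_k(M\ell)^{-1/2}\ell^{2/5})=O(\ell^{1/5})$.

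The remaining terms give $\delta_k\sum_j\nabla\varphi(\mu_s)d_j$. The $\bar g$-components of $d_j$ are $O(\ell^{1/2})$. By \eqref{E:phi} and Burkholder's inequality, this sum is $\mathsf M_n^k+o(1)$ on $\mathcal E$. We have proved 2).

Since $T_n$ and $\mathcal G_n$ are $\Ob$-measurable, \eqref{E:SM} gives
$$E\big[\mathbf 1_{\mathcal G_n}|\delta_k\eta\cdot S_n-\eta\cdot T_n^k|\big]\le E\big[\mathbf 1_{\mathcal G_n}|\widetilde{\mathsf M}_n-\eta\cdot T_n^k|\big]+o(1).$$
The variables have norms polynomial in $n$, so $\mathcal G_n\setminus\mathcal E$ does not contribute. Then 1) follows from \eqref{E:MM} and 2).

Finally, by \eqref{E:window}, $\delta_kT_n^k$ and its derivatives in $\theta$ are close to Riemann sums, uniformly in $\theta$. This gives 3) with
$$F^k(\theta)=\frac1K\int_0^1\varphi(\mu(Z_t,\theta_0),\theta)\,\dd t,$$
and \eqref{E:phi} gives the rest of 4). \qed

\medskip
The matrix $\nabla(r_nT_n)$ is block lower triangular, and $\delta_j/\delta_k\to0$ for $j<k$. So 3) has the following consequence. Uniformly on any neighbourhoods which shrink to $\theta_0$,
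\begin{equation}\label{E:grad}
-\nabla T_n(\theta)\,r_n\longrightarrow\I^\ve\quad\text{in probability},
\end{equation}
where $\I^\ve$ is the block diagonal part of $-\nabla F(\theta_0)$.

\section{LAMN property for the initial model}\label{S:initial}

\subsection{Proof of Theorem \ref{T:LAMN}}
Let $\K_0,\K_1,\K_2$ be compact boxes in $U$, each contained in the interior of the next. Let $\Theta_0\subset\Theta$ be a compact box with $\theta_0$ in its interior. Let $\Omega_0$ be the event that $Z$ stays in $\K_0$ up to time $1$. We take a truncated model such that $\mathcal U$ contains $\K_2\times\Theta_0$. Its initial law is that of $Z_0$ under $\PP_{\theta_0}$, with the mass outside $\K_1$ moved to a point of $\K_1\setminus\K_0$. We denote its law by $\widetilde\PP_\theta$, and we apply Proposition \ref{P:T} to the admissible set defined by $\K_1\times\Theta_0$.

\medskip\noindent$\bullet$ \underline{An observable localization.} Here $\mu$ and the windows are those of the scheme of level $m-1$. By \eqref{E:imm}, the images under $\mu(\cdot,\theta_0)$ of $\K_0^{\le m}$ and of the boundary of $\K_1^{\le m}$ are at a positive distance $2\rho$. Let $\mathcal G_n$ be the event that all the averages $\widehat g_i$ are within $\rho$ of the first image. By \eqref{E:window}, Markov's inequality and the H\"older continuity of $Z$, we have for any $\theta_n\to\theta_0$
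\begin{equation}\label{E:Gn}
\widetilde\PP_{\theta_n}(\mathcal G_n\setminus\mathcal E)+\widetilde\PP_{\theta_n}(\Omega_0\setminus\mathcal G_n)=O(n^{-\infty}).
\end{equation}

We claim that the laws of $\Ob$ under $\PP_{\theta_n}$ and $\widetilde\PP_{\theta_n}$, restricted to $\mathcal G_n$, differ in total variation norm by at most $\varrho+o(1)$, where $\varrho\to0$ as $\K_1$ increases to $U$. By (R), the two processes can be coupled so that, outside an event of probability $\PP_{\theta_0}(Z_0\notin\K_1)+o(1)$, they start at the same point of $\K_1$ and agree until they leave $\K_2$. We now use condition 3) of (N). If $\tau>1$ almost surely, the probability of leaving $\K_2$ is asymptotically at most the $\PP_{\theta_0}$-probability of leaving $\K_1$, which is small. If $z^{m+1}$ is empty, a path which leaves $\K_2$ has first met the boundary of $\K_1=\K_1^{\le m}$. Outside an event of vanishing probability, the window containing that time ends before the exit from $\K_2$, and its averages make $\mathcal G_n$ fail for both processes. The claim follows in both cases.

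\medskip\noindent$\bullet$ \underline{Integration of the score.} Let $|h|\le h_0$ and $c>0$. For $0\le s\le1$ put
$$
\theta(s)=\theta_0+sr_nh,\qquad \mathsf t_s=h\cdot T_n(\theta(s)),\qquad\mathcal G'_n=\mathcal G_n\cap\{\sup_s|\mathsf t_s|\le c\}.
$$
The integrated form of \eqref{E:score} is an identity between finite measures, so it extends to bounded measurable functions. Let $\phi$ be a function of the data with $|\phi|\le1$, and let $f_s=\phi\,\mathbf 1_{\mathcal G'_n}\exp(-\int_0^s\mathsf t_{s'}\dd s')$. By Fubini's theorem,
$$
\widetilde E_{\theta(1)}[f_1]-\widetilde E_{\theta_0}[f_0]=\int_0^1\widetilde E_{\theta(s)}\big[f_s\,\big(h\cdot r_nS_n(\theta(s))-\mathsf t_s\big)\big]\dd s .
$$
By \eqref{E:Gn} and Proposition \ref{P:T}, the right side is at most $e^c(Ch_0\ve+o(1))$ in absolute value, uniformly in $\phi$ and $h$. Passing to the initial model costs at most $2e^c\varrho+o(1)$. Taking the supremum over $\phi$, we get
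\begin{equation}\label{E:L1}
\limsup_n\sup_{|h|\le h_0}E_{\theta_0}\Big[\mathbf 1_{\mathcal G'_n}\Big|\mathcal Z^n_{\theta_0,\theta_0+r_nh}\,e^{-\int_0^1\mathsf t_s\dd s}-1\Big|\Big]\le e^c(Ch_0\ve+2\varrho).
\end{equation}

\noindent$\bullet$ \underline{Conclusion.} Under $\theta_0$ the two models agree on $\Omega_0$, and $\Omega_0\subset\mathcal E$. On this event, \eqref{E:grad} gives $\mathsf t_s-h\cdot T_n(\theta_0)+s\,h\cdot\I^\ve h\to0$ in probability, uniformly in $s$ and $h$. We choose the constants in the following order.
\begin{enumerate}
\item[1)] We take $h_0$ large, and $\K_0$ so large that $\PP_{\theta_0}(\{\tau>1\}\setminus\Omega_0)$ is small.
\item[2)] We take $c$ so large that $\limsup_n\sup_h\PP_{\theta_0}(\Omega_0\setminus\mathcal G'_n)$ is small. By Proposition \ref{P:T}, this choice depends only on $h_0$ and on the bound for $\I_{\theta_0}$ on $\Omega_0$, provided that $C\ve\le1$.
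\item[3)] We take $\K_1$ so large that $e^c\varrho$ is small. We then fix $\K_2$ and the truncation, and hence $C$.
\item[4)] We take $\ve$ so small that $e^cCh_0^2\ve$ is small.
\end{enumerate}
Take for $N_n$ the vector $T_n(\theta_0)$, and for $I_n$ the symmetric part of $-\nabla T_n(\theta_0)r_n$. By \eqref{E:L1} and Proposition \ref{P:T}, the three conclusions of the theorem hold up to an error which is as small as we wish in the limit, uniformly for $|h|\le h_0$. Convergence in probability is metrizable. So is the stable convergence, which amounts to the weak convergence of the law of $(Z,N_n)$ on $\{\tau>1\}$. A diagonal choice, in which the constants change slowly enough with $n$, completes the proof. \qed

\subsection{Proof of Theorem \ref{T:eff}}
Let $\Theta_j$ be compact boxes which increase to $\Theta$, each contained in the interior of the next. Fix $j$ and take $\Theta_0=\Theta_{j+1}$. The law of $Z$ is weakly continuous in $\theta$. Hence, uniformly for $\theta\in\Theta_0$, the path stays in a large compact box with high probability, and $\I_\theta^{-1}$ is tight. So the choices made above can be the same for all $\theta_0\in\Theta_j$. We can also take $\ve$ so small that $\I^\ve$ is invertible, with inverse close to $\I_{\theta_0}^{-1}$, with high probability. This gives one function $T_n$, which does not depend on the true value.

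Let $\widehat\theta_{n,j}$ be a zero of $T_n$ in $\Theta_0$ nearest to $\widetilde\theta_n$, or $\widetilde\theta_n$ if there is none. Work on the part of $\Omega_0$ where $\I^\ve$ is invertible. There $F(\theta_0)=0$, and the triangular matrix $\nabla F(\theta_0)$ is invertible. By the convergence in $\mathcal C^1$ and the inverse function theorem, $T_n$ has a zero which tends to $\theta_0$ in probability. Hence $\widehat\theta_{n,j}$ is consistent on this event. Taylor's formula and \eqref{E:grad} then give
$$r_n^{-1}(\widehat\theta_{n,j}-\theta_0)-(\I^\ve)^{-1}T_n(\theta_0)\longrightarrow0\quad\text{in probability.}$$

Proposition \ref{P:T} and \eqref{E:Gn} were stated along sequences. So this argument and the proof of \eqref{E:L1} are unchanged if $\theta_0$ is replaced by a convergent sequence in $\Theta_j$. With suitable constants it follows that, for large $n$, all $\theta\in\Theta_j$ and all $|h|\le j$, each of the variables
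$$
r_n^{-1}(\widehat\theta_{n,j}-\theta)-\I_\theta^{-1}T_n(\theta),\qquad
\log\mathcal Z^n_{\theta,\theta+r_nh}-h\cdot T_n(\theta)+\tfrac12h\cdot\I_\theta h
$$
exceeds $1/j$ in norm with $\PP_\theta$-probability at most $1/j$. Let $\widehat\theta_n=\widehat\theta_{n,j_n}$, where $j_n\to\infty$ slowly. Both variables then tend to $0$ for every $\theta$ and $h$. Comparing the second with Theorem \ref{T:LAMN} shows that $T_n(\theta_0)-N_n\to0$, and the first gives the result. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{L:stat}}\label{S:moments}
We use repeatedly that $E_uf(Z_t)=f(z)+O(t)$ when $f$ is smooth with bounded derivatives.

At level $0$, $V$ is the sum of a vector of stochastic integrals, a deterministic vector of size $O(\ell^{1/2})$, and a remainder $O(\ell)$. The stochastic integrals have covariance $\Sigma(u)+O(\ell)$. Together with $\Xi$ they are within $O(\ell^{1/2})$ of a centred Gaussian vector. The lemma follows in this case.

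Let $k\ge1$. By induction, $g'_j=\mu'(Z_{j\ell'})+d'_j+O(\ell^2)$. Averaging gives $\bar g=\mu'(u)+O(\ell^{1/2})$ and $E_u\bar g=\mu'(u)+O(\ell)$. In $V_r$ we sum by parts the terms $\mu'(Z_{j\ell'})$. The partial sums of the weights are $N\sn_r(j/N)/(\pi r)+O(1)$, and the complete sum is zero. It\^o's formula gives
\begin{multline*}
V_r=N^{-1/2}\sum_{j<N}\Big\{\cs_r(j/N)\,d'_j-\frac{\sqrt\kappa}{\pi r}\sn_r(j/N)(\nabla_z\mu'\sigma)(Z_{j\ell'})\frac{B_{(j+1)\ell'}-B_{j\ell'}}{\sqrt{\ell'}}\Big\}\\
+\ell^{1/2}c_r(u)+O(\ell),
\end{multline*}
where $c_r(u)$ is deterministic and bounded, and comes from the drift. We also have $\Xi=N^{-1/2}\sum_j(\Xi'_j,d'_j)$.

Apart from the last two terms in $V_r$, the vector $(V,\Xi)$ is thus $N^{-1/2}$ times a sum of $N$ martingale differences with bounded moments. By \eqref{E:cov} at level $k-1$, the conditional covariance of the $j$-th one is a smooth function of $(j/N,Z_{j\ell'})$, up to $O(\ell)$. Take expectations, and use that $(\cs_r)$ and $(\sn_r)$ are orthonormal families. This gives $E_uVV^\top=\Sigma(u)+O(\ell)$, and the stated covariance for $\Xi$.

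Replacing $Z_{j\ell'}$ by $z$ changes each conditional covariance by $O(\ell^{1/2})$. In the expectation of a polynomial, replace the martingale differences one at a time, starting from the last, by independent Gaussian vectors with these frozen covariances. By Taylor's formula each replacement costs $O(N^{-1}\ell^{1/2}+N^{-3/2})$, so the total error is $O(\ell^{1/2})$. This is the assertion on moments. Formula \eqref{E:cov} follows, because the third moments of a centred Gaussian vector vanish. \qed

\subsection{A Gaussian lemma}
In this section $\beta=(\beta^{<k},\beta^k)$ is a standard Brownian motion, and $W$ is an independent Brownian motion with the dimension of $\beta^k$ and covariance $K^2\Lambda$. The matrix $\Lambda$ ranges over a compact set of positive definite matrices. Let $\alpha^k=(\alpha^{k,<k},\alpha^{kk})$ be bounded. Define $\nu(f)$, $\Phi$ and $O_r$ as in \eqref{E:nu}, \eqref{E:rel1} and \eqref{E:rel3}, with $\Lambda$ in place of $\Lambda_k$. Let $J$ be the right side of \eqref{E:Jk} for this $\Lambda$, with $\mathsf S^{k,<k}=\alpha^{k,<k}$ and $\mathsf S^{kk}=\alpha^{kk}+(\alpha^{kk})^\top$.

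\begin{lem}\label{L:gauss}
For every $K$ there is an integer $R$ such that
$$\Phi=\mathsf q(O_1,\dots,O_R)+\Phi_0+\Phi_1+\text{constant},$$
with the following properties. The coefficients of the quadratic form $\mathsf q$ are linear in $\alpha^k$ and smooth in $\Lambda$. The variable $\Phi_0$ is a linear combination, with coefficients of the same kind, of finitely many products $\xi\nu(f)$ as in \eqref{E:rel2}. Finally, with $C$ independent of $K$,
$$\norme{\Phi_1}_p\le C,\qquad|\Var\mathsf q(O_1,\dots,O_R)-KJ|\le C .$$
\end{lem}

\begin{proof}
For $r\ge1$ put $\omega_r=\pi r/K$, $P_r=\Lambda(\Lambda+\omega_r^2\Id)^{-1}$ and
$$
\zeta_r=\int_0^1\cs_r\,\dd\beta,\qquad\chi_r=\frac1{\pi r}\int_0^1\sn_r\,\dd W .
$$
These vectors are independent, with covariances $\Id$ and $\Lambda/\omega_r^2$. Since $\beta_t-t\beta_1=\sum_r\zeta_r\sn_r(t)/(\pi r)$, we have $\Phi=\sum_r\chi_r\cdot\alpha^k\zeta_r$. Let
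$$
\nu_r=\zeta_r^k-\chi_r,\qquad\widehat\zeta_r=P_r\zeta_r^k+(\Id-P_r)\chi_r .
$$
The components of $\nu_r$ are the variables $\nu(f)$ with $f=\sn_re_c/(\pi r)$ and $e_c$ of level $k$. The vector $\widehat\zeta_r$ is independent of $\nu_r$ and has covariance $P_r$. Moreover $\chi_r=\widehat\zeta_r-P_r\nu_r$ and $\zeta_r^k=\widehat\zeta_r+(\Id-P_r)\nu_r$. Hence
$$
\chi_r\cdot\alpha^k\zeta_r=\widehat\zeta_r\cdot\big(\alpha^{k,<k}\zeta_r^{<k}+\alpha^{kk}\widehat\zeta_r\big)+\xi_r\cdot\nu_r ,
$$
where $\xi_r$ is linear in $(\zeta_r,\chi_r)$. After centring, the two terms on the right are orthogonal, so each has $\mathbf L^2$ norm at most $CK/r$.

Let $\Phi^*$ be the sum over $r$ of the centred first terms. The variance of the $r$-th one is the integrand of \eqref{E:Jk} at $\omega_r$. This integrand is bounded and nonincreasing in $\omega$, so $|\Var\Phi^*-KJ|\le C$.

Let $\mathcal H^*$ be the orthogonal complement of the $\nu_r$ in the first Wiener chaos. The variable $\Phi^*$ belongs to the second chaos over $\mathcal H^*$. Since $P_r\le\Id$, the symmetric operator $\mathsf T$ which represents it has operator norm at most $C$. The space $\mathcal H^*$ is spanned by the Wiener integrals of $\beta^{<k}$ and by the variables
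$$\int\phi\cdot\dd\beta^k+\int\psi\cdot\dd W\qquad\text{with}\quad\dot\phi=-K^2\Lambda\psi .$$
The closed span $\mathcal H$ of all the $O_r$ is obtained by adding the conditions $\phi_0=\phi_1=0$, because $\int\cs_r\beta\,\dd t=-\int\sn_r\dd\beta/(\pi r)$. So the codimension of $\mathcal H$ in $\mathcal H^*$ is $2\dim z^k$. If $\mathsf P$ is the projection on $\mathcal H$, then $E[\Phi^*\mid\mathcal H]$ is represented by $\mathsf{PTP}$. The operator $\mathsf T-\mathsf{PTP}$ has rank at most $4\dim z^k$ and bounded norm. Therefore
$$\norme{\Phi^*-E[\Phi^*\mid\mathcal H]}_2\le C .$$

Up to a constant, $E[\Phi^*\mid O_1,\dots,O_R]$ is a quadratic form $\mathsf q$. It equals $E[\Phi\mid O_1,\dots,O_R]$, so its coefficients are linear in $\alpha^k$ and rational in $\Lambda$. The $\mathbf L^2$ distance from $\Phi^*$ to this conditional expectation is continuous in $(\Lambda,\alpha^k)$ and decreases with $R$. By compactness, it is at most $C+1$ for all $(\Lambda,\alpha^k)$ when $R$ is large. We also take $R\ge K^2$, and put $\Phi_0=\sum_{r\le R}\xi_r\cdot\nu_r$. The centred remainder $\Phi_1$ then has $\mathbf L^2$ norm at most $C$, and all $\mathbf L^p$ norms are equivalent on the second chaos. The variance estimate follows from Pythagoras' theorem.
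\end{proof}

\subsection{Proof of Theorem \ref{T:form}}
The rank of a continuous matrix is locally constant on a dense open set, and finitely many matrices are involved. This gives the first assertion.

Fix a regular point, and let $\rho_k$ be the rank of $\nabla_z\Psi_k$. This sequence is nondecreasing, starts at $d$ and is bounded by $d+d'$. Let $m\le d'+1$ be the first index such that $\rho_m=\rho_{m-1}$. Put $z^0=x$. For $1\le k<m$, choose $z^k$ among the components of $\Psi_k$, so that the $z$-gradients of $z^{\le k}$ form a basis of the row space of $\nabla_z\Psi_k$. Let $z^m$ be empty, and complete these functions by $z^{m+1}$ into a system of local coordinates.

By It\^o's formula, the definition of the $\Psi_k$ does not depend on the hidden coordinates. On a small box in the new coordinates, the constancy of the rank gives $\Psi_k=\psi_k(z^{\le k},\theta)$ for $k\le m$. The two ranks of order $k$ agree if and only if $\partial_\theta\psi_k=0$. So this derivative vanishes everywhere or nowhere on the box.

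The entries of $A_{<k}$ are components of $\Psi_k$. They depend only on $(z^{\le k},\theta)$, and only on $z^{\le k}$ if $k<k_*$. Conversely,
\begin{equation}\label{E:psi}
\Psi_k=\big(\psi_{k-1},\ \nabla_{z^{<k}}\psi_{k-1}\,A_{<k}\,(\nabla_{z^{<k}}\psi_{k-1})^\top\big).
\end{equation}
Thus $z^k$ is a smooth function of $(z^{<k},\theta,A_{<k})$, which proves condition 2) of (N).

Since $z^m$ is empty, $A_{<m}$ and then all the later $\Psi_k$ are functions of $(z^{<m},\theta)$. Hence $\rho_{d'}=\rho_{m-1}$, which gives the last assertion of the theorem. If $k_*>m$, all these functions are free of $\theta$. Then $k_*=\infty$, we are in case b), and condition 1) of (N) holds with $\theta=\theta^m$.

Otherwise condition 1) holds with $\theta=\theta^k$, where $k=k_*$. Suppose that $\I_k=0$ at some point. Then $\partial_wA_{<k}=0$ for a direction $w=(v,1)$ of level $k$. As $\psi_{k-1}$ is free of $\theta$, \eqref{E:psi} gives $\partial_w\Psi_k=0$. Since $z^k$ is among the components of $\Psi_k$, this forces $v=0$ and then $\partial_\theta\psi_k=0$. This contradicts the definition of $k_*$. \qed

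\end{document}
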